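# A short proof of Totaro's theorem on stably irrational hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Totaro's theorem using one explicit equation in characteristic 3, Weil reciprocity, and specialization of zero-cycles. No singularities are analysed, even and odd degrees are treated together, and the examples are defined over $\mathbb Q$. A short supplement extends the result to every degree $d\ge4$.

## 1. Introduction

A smooth projective complex variety $X$ has *universally trivial* $CH_0$ if $CH_0(X)\to CH_0(X_E)$ is surjective for every field $E\supset\mathbb C$. Stably rational varieties have this property [CTP, Lemme 1.5].

**Theorem 1.** *Let $n\ge3$ and $d\ge n/2+2$. A very general hypersurface of degree $d$ in $\mathbb P^{n+1}_{\mathbb C}$ does not have universally trivial $CH_0$, and so is not stably rational. The same conclusions hold over $\mathbb C$ for some smooth hypersurface of degree $d$ defined over $\mathbb Q$.*

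Totaro [T, Theorem 2.1] proved this for $d\ge2\lceil(n+2)/3\rceil$, with examples over $\overline{\mathbb Q}$ when $d$ is even. Theorem 1 contains his whole statement: his bound is $4$ for $n=3$, and $2(n+2)/3\ge n/2+2$ for $n\ge4$.

### Previous results and proofs

Schreieder improved Totaro's bound to $d\ge\log_2n+2$ [S1, S2]. Further improvements are due to Nicaise–Ottem [NO], Moe [Mo], Lange–Schreieder [LS] and Ottem [O]. In 2026, Hotchkiss [H] treated very general hypersurfaces of degree at least 5 in all dimensions, and Böhning–von Bothmer–Pirutka–Zhang [BBPZ] treated quartics. Both results hold in every characteristic other than 2.

The known proofs of Totaro's statement use the specialization method of Voisin [V] and Colliot-Thélène–Pirutka [CTP] in one of two ways.

* Totaro degenerates to an inseparable double cover. He needs Kollár's description of its singularities and of the differential forms on its resolution [K], and Gros's cycle class map. Odd degrees need a second degeneration.
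* Schreieder uses unramified cohomology. He needs Gabber's alterations, the restriction of unramified classes to subvarieties, Merkurjev's pairing, and a vanishing theorem on the alteration. A further specialization shows that the class is nonzero. The papers [LS, H, BBPZ] build on this method.

### What is new

The main contribution is the proof of Theorem 1 in §§2–4. We write down an affine hypersurface $\sum T_j=z$ in characteristic 3 on which the symbol $\{x_1,\dots,x_r\}$ is easy to control.

* At infinity the term $z$ is negligible. What remains is an inseparable relation among the $x_i$, and this kills the symbol.
* At the generic point the term $z$ makes the equation separable, so the symbol is nonzero.

Weil reciprocity then shows that the symbol distinguishes the generic point from all constant zero-cycles. The proof uses no resolution, alteration, cohomology theory or theory of quadratic forms, and it specializes only once.

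Section 5, which is not needed for Theorem 1, applies the same argument to a second equation.

**Theorem 2.** *The conclusions of Theorem 1 hold for all $n\ge3$ and $d\ge4$.*

For very general hypersurfaces, this reproves the results of [H, BBPZ] over $\mathbb C$. The existence of examples over $\mathbb Q$ for all these $(n,d)$ is, as far as I know, new.

Several ideas are borrowed. The use of differential forms in characteristic $p$ is due to Kollár and Totaro. The pairing of zero-cycles with a symbol is a hands-on version of Merkurjev's pairing [Me]. From Schreieder come the use of the symbol of the coordinates, the principle that it should vanish on the bad locus, and the device of raising the degree with a multiple hyperplane. Non-proper models are used in [LS].

### Standard facts used

For a field $E$ of characteristic $p$, let $M_r(E)=K^M_r(E)/p$ be Milnor K-theory modulo $p$. It is generated by symbols $\{a_1,\dots,a_r\}$ with $a_i\in E^*$. Symbols are multilinear. They are also alternating, since $\{a,a\}=\{a,-1\}$ and $-1$ is a $p$-th power.

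We use three textbook facts; see [GS, Chapter 7], and for (K3) over an arbitrary base field see [MVW, Theorem 5.4] or [R, Proposition 2.2].

**(K1) Residues.** A discrete valuation $v:E^*\twoheadrightarrow\mathbb Z$ with residue field $\kappa(v)$ gives a homomorphism $\partial_v:M_{r+1}(E)\to M_r(\kappa(v))$. For units $u_i$,
$$\partial_v\{a,u_1,\dots,u_r\}=v(a)\{\bar u_1,\dots,\bar u_r\}.$$

**(K2) Norms.** A finite extension $E'/E$ gives a homomorphism $N_{E'/E}:M_r(E')\to M_r(E)$, transitive in towers. If all entries of a symbol except possibly one lie in $E$, its norm is obtained by applying the field norm to that entry.

**(K3) Weil reciprocity.** Let $E/L$ be finitely generated of transcendence degree 1, and let $\beta\in M_{r+1}(E)$. Then $\sum_vN_{\kappa(v)/L}\,\partial_v\beta=0$, where $v$ runs over the discrete valuations of $E$ that are trivial on $L$.

We also use specialization of cycles, which does not require properness [F, §20.3].

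**(S) Specialization.** Let $\mathcal O$ be a discrete valuation ring with fraction field $E$ and residue field $L$. Let $\mathcal V$ be a flat affine $\mathcal O$-scheme of finite type. Taking the special fibre of the closure defines a homomorphism $CH_0(\mathcal V_E)\to CH_0(\mathcal V_L)$. It sends an $E$-point with coordinates in $\mathcal O$ to its reduction, and every other $E$-point to zero.

## 2. The equation

Let
$$\Lambda=\mathbb Z[x_1^{\pm1},\dots,x_r^{\pm1},y_1,\dots,y_s,z].$$
We call $x_i^{\pm1},y_i,z$ the *coordinates*, and write $x^e$ for the monomial with exponent vector $e\in\mathbb Z^r$. Take $p=3$, $r=\lceil n/2\rceil\ge2$, $s=\lfloor n/2\rfloor$, and
$$f=\Big(\frac{x_1}{x_2}+\dots+\frac{x_{r-1}}{x_r}+\frac{x_r}{x_1}\Big)+\Big(x_1x_2+\frac{z^3}{x_1x_2}\Big)+\sum_{i=1}^s\frac{y_i^3}{x_i}\;-\;z.\tag{1}$$
Write $f=\sum_jT_j-z$, where the $T_j$ are the displayed monomials other than $z$.

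**Lemma 3.** *The terms $T_j$ have the following properties.*

**(A)** *$T_j=c_j^{\,p}x^{e_j}$ with $c_j\in\Lambda$, and the vectors $e_j$ are pairwise distinct modulo $p$.*

**(B)** *Let $\Lambda\to E$ be a homomorphism to a field with a discrete valuation $v$, where $v(0)=\infty$. If $v(T_j)\ge v(z)$ for all $j$, then all coordinates have valuation $\ge0$.*

*Proof.* (A) The exponent vectors of $x$ in the $T_j$ are distinct elements of $\{-1,0,1\}^r$.

(B) The terms in the first bracket have product $1$, so $v(z)\le0$. The terms in the second bracket have product $z^3$, so $3v(z)\ge2v(z)$. Hence $v(z)=0$.

In each bracket the valuations of the terms are now nonnegative with sum zero, so they all vanish. Thus $v(x_1)=\dots=v(x_r)$ and $v(x_1x_2)=0$, and every $x_i$ is a unit. Finally, $v(y_i^3/x_i)\ge0$ gives $v(y_i)\ge0$. ∎

Propositions 5 and 6 below use only (A) and (B). They hold for any prime $p$, any $r\ge1$ and $s\ge0$, and any $f=\sum T_j-z\in\Lambda$ with these two properties.

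## 3. An invariant of zero-cycles in characteristic $p$

The following lemma is well known.

**Lemma 4.** *Let $E$ be a field of characteristic $p$ and $a_1,\dots,a_r\in E^*$. Suppose that a nonempty sum $\sum c_j^{\,p}a^{e_j}$ vanishes, where $c_j\in E^*$ and the $e_j\in\mathbb Z^r$ are pairwise distinct modulo $p$. Then $\{a_1,\dots,a_r\}=0$ in $M_r(E)$.*

*Proof.* After absorbing $p$-th powers into the $c_j$, we may assume $e_j\in\{0,\dots,p-1\}^r$. Put $b_i=a_i^{1/p}$, $E_0=E$ and $E_i=E(b_1,\dots,b_i)$. The $p^r$ monomials $b^e$ with $e\in\{0,\dots,p-1\}^r$ span $E_r$ over $E$. They are linearly dependent, since $\sum c_jb^{e_j}=0$. So $[E_r:E]<p^r$, and there is a first index $i$ with $b_i\in E_{i-1}$.

Since $a_i=b_i^p$, the symbol $\{b_1,\dots,b_{i-1},a_i,\dots,a_r\}$ vanishes in $M_r(E_{i-1})$. For $l<i$, the extension $E_l/E_{l-1}$ has degree $p$ and $b_l$ has norm $a_l$. By (K2), taking norms down the tower turns this symbol into $\{a_1,\dots,a_r\}$. ∎

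Let $U=\operatorname{Spec}\Lambda/(p,f)$.

**Proposition 5.** *For every field $L$ of characteristic $p$, there is a homomorphism $\Phi:CH_0(U_L)\to M_r(L)$ given on closed points by*
$$\Phi(P)=N_{\kappa(P)/L}\{x_1(P),\dots,x_r(P)\}.$$

*Proof.* Let $C\subset U_L$ be a closed integral curve with function field $E$, and let $\varphi\in E^*$. We must show that $\Phi(\operatorname{div}\varphi)=0$. Put
$$\beta=\{\varphi,x_1,\dots,x_r\}\in M_{r+1}(E).$$

Call a discrete valuation $v$ of $E/L$ *finite* if all coordinates have valuation $\ge0$. The finite valuations are the closed points of the normalization of $C$. If $P_v\in C$ is the image of $v$, then
$$\operatorname{div}\varphi=\sum_{v\text{ finite}}v(\varphi)\,[\kappa(v):\kappa(P_v)]\,P_v$$
by [F, Example 1.2.3]. So (K1) and (K2) give
$$\Phi(\operatorname{div}\varphi)=\sum_{v\text{ finite}}N_{\kappa(v)/L}\,\partial_v\beta.$$
By (K3), it suffices to prove that $\partial_v\beta=0$ whenever $v$ is not finite.

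Fix such a $v$, with uniformizer $\pi$ and residue field $\kappa$. Define the *leading term* homomorphism
$$\lambda:E^*\to\kappa(t)^*,\qquad\lambda(u\pi^m)=\bar u\,t^m\quad(u\text{ a unit}).$$
It preserves residues. That is, if $\partial_t$ is the residue at $t=0$, then
$$\partial_v\{a_0,\dots,a_r\}=\partial_t\{\lambda(a_0),\dots,\lambda(a_r)\}.\tag{2}$$
Indeed, both sides are multilinear and alternating, so we may assume that $a_1,\dots,a_r$ are units. Then (2) follows from (K1).

Since $v$ is not finite, (B) shows that $\mu=\min_jv(T_j)$ is smaller than $v(z)$. Let $J$ be the set of $j$ with $v(T_j)=\mu$. The terms of order $\mu$ in the equation $\sum T_j=z$ give
$$0=\sum_{j\in J}\lambda(T_j)=\sum_{j\in J}\lambda(c_j)^p\,\lambda(x)^{e_j}.$$
By (A) and Lemma 4, $\{\lambda(x_1),\dots,\lambda(x_r)\}=0$ in $M_r(\kappa(t))$. Multiplying by $\{\lambda(\varphi)\}$ and applying (2) gives $\partial_v\beta=0$. ∎

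## 4. Lifting to characteristic zero

**Proposition 6.** *Let $R\subset\mathbb C$ be a discrete valuation ring with fraction field $K$ and residue field $k$ of characteristic $p$. Let $g\in R\otimes\Lambda$ have the same image as $f$ in $k\otimes\Lambda$, and put $\mathcal U=\operatorname{Spec}\,(R\otimes\Lambda)/(g)$. Suppose that $\mathcal U_K$ is an open subscheme of a smooth, projective, geometrically integral $K$-variety $X$. Then $X_{\mathbb C}$ does not have universally trivial $CH_0$.*

*Proof.* Suppose that it does. Let $\delta$ be the generic point of $X$, viewed as a rational point over the function field. Then
$$\delta=\sum n_iP_i\quad\text{in }CH_0(X_{\mathbb C(X)})\tag{3}$$
for some $n_i\in\mathbb Z$ and $P_i\in X(\mathbb C)$.

These points and this rational equivalence involve only finitely many complex numbers. A discrete valuation extends to a discrete valuation on any finitely generated field extension: use the Gauss valuation for a transcendence basis, then extend along a finite extension. After enlarging $K$ and $R$, we may therefore assume that $P_i\in X(K)$ and that (3) holds over $K(X)$.

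The scheme $\mathcal U$ is flat over $R$, because $g$ has nonzero reduction. Its special fibre is $U_k$. By (A),
$$\partial f/\partial z=-1\quad\text{in characteristic }p.$$
So $U_k$ is nonempty and smooth, and $\Omega^1_{U_k/k}$ is free on the $\mathrm dx_i$ and $\mathrm dy_i$. Let $\eta$ be the generic point of a component of $U_k$, and let $L=\kappa(\eta)$. Then $\mathcal O=\mathcal O_{\mathcal U,\eta}$ is a discrete valuation ring dominating $R$, with fraction field $K(X)$ and residue field $L$.

Restrict (3) to $\mathcal U_{K(X)}$ and apply (S) to $\mathcal U\times_R\mathcal O$. The point $\delta$ specializes to the tautological point $\eta\in U(L)$. Each $P_i$ gives either zero or a point of $U(k)$. So in $CH_0(U_L)$, the point $\eta$ is an integral combination of points of $U(k)$.

Now apply $\Phi$, followed by the homomorphism
$$M_r(L)\to\Omega^r_{L/k},\qquad\{a_1,\dots,a_r\}\mapsto\frac{\mathrm da_1}{a_1}\wedge\dots\wedge\frac{\mathrm da_r}{a_r}.$$
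Every point of $U(k)$ maps to zero. But $\eta$ maps to $\frac{\mathrm dx_1}{x_1}\wedge\dots\wedge\frac{\mathrm dx_r}{x_r}$, which is nonzero because the $\mathrm dx_i$ are part of a basis. This is a contradiction. ∎

**Proof of Theorem 1.** Take $f$ as in (1). Then $h=x_1\cdots x_rf$ is a polynomial in $r+s+1=n+1$ variables, of degree $r+2\le d$. Homogenize it to a form $H$ of degree $d$, using a new variable $x_0$.

Let $G$ be a form of degree $d$ with coefficients in a discrete valuation ring $R\subset\mathbb C$ of residue characteristic 3. If the hypersurface
$$X=\{H+3G=0\}\subset\mathbb P^{n+1}$$
is smooth, then Proposition 6 applies to its open subset $x_0x_1\cdots x_r\ne0$, with
$$g=f+\frac{3\,G(1,x,y,z)}{x_1\cdots x_r}.$$
It remains to choose $G$ and $R$.

A very general complex hypersurface is smooth and has an equation $F$ whose coefficients are algebraically independent over $\mathbb Q$. The coefficients $\gamma_\nu$ of $G=(F-H)/3$ are then also algebraically independent. Take for $R$ the localization of the polynomial ring $\mathbb Z[\gamma_\nu]$ at the prime ideal $(3)$.

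For examples over $\mathbb Q$, take $R=\mathbb Z_{(3)}$. The forms $H+3G$, where $G$ has integer coefficients, are Zariski dense among all forms of degree $d$. So some of them define smooth hypersurfaces. ∎

**Explicit examples.** Let $\Sigma$ be the sum of the $d$-th powers of all $n+2$ variables. As in [S1], a second prime ensures smoothness: $(3d+1)H+3\Sigma=0$ reduces to a smooth Fermat hypersurface modulo any prime factor of $3d+1$. For instance, the quartic fourfold
$$13\,(x_0^2x_1^2+x_0^2x_2^2+x_1^2x_2^2+x_0z^3+x_2y_1^3+x_1y_2^3-x_0x_1x_2z)+3\Sigma=0$$
is smooth and not stably rational over $\mathbb C$. So is the quartic threefold cut out on it by $y_2=0$.

## 5. Supplement: all degrees $d\ge4$

Proposition 6 allows any change of coordinates over $K$ before reducing modulo $p$. We combine this freedom with an idea from [BBPZ]: rescale the coordinates normal to a toric subvariety at different rates, so that products of two quadrics become squares with monomial coefficients.

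**Proof of Theorem 2.** Theorem 1 covers $n=3$, so let $n\ge4$. Choose $r\ge3$ with $3r-5\le n\le3r-3$, and put $s=n-r$. Let $\xi_1,\dots,\xi_s$ be the first $s$ of the $2r-3$ variables
$$w_2,\ u_2,\ w_3,\ \dots,\ u_{r-2},\ w_{r-1},\ t_1,\ t_2.$$
For $r=3$ this list is $w_2,t_1,t_2$. In all cases, only $t_1$ and $t_2$ can be omitted. Attach $q_j,Q_j,m_j$ to $\xi_j$ by the following table, in which $2\le i\le r-2$.

| $\xi_j$ | $q_j$ | $Q_j$ | $m_j$ |
|---|---|---|---|
| $w_2$ | $x_1/x_2$ | $(w_2x_2-x_1)^2$ | $x_2^2$ |
| $u_i$ | $x_ix_{i+1}$ | $(u_i-x_ix_{i+1})(u_iw_i-x_1x_{i+1})$ | $x_1/x_i$ |
| $w_{i+1}$ | $x_1/x_{i+1}$ | $(w_{i+1}x_{i+1}-x_1)(w_{i+1}u_i-x_1x_i)$ | $x_ix_{i+1}^2$ |
| $t_1$ | $0$ | $x_{r-1}t_1^2$ | $x_{r-1}$ |
| $t_2$ | $0$ | $x_rw_2t_2^2$ | $x_1x_r/x_2$ |

In each row, replacing the earlier variables $\xi_l$ ($l<j$) by $q_l$ turns $Q_j$ into $m_j(\xi_j-q_j)^2$.

Put $w_1=1$ and $\varepsilon_j=2^{3^{s-j}}$. Define a quartic polynomial over $\mathbb Q$ in the $n+1$ variables $x,\xi,z$ by
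$$h=x_1x_r(z^2-z)+x_1^2x_r+x_1+x_r\sum_{i=1}^{r-1}w_ix_{i+1}+\sum_{j=1}^s\varepsilon_j^{-2}Q_j.$$
On the open set $x_1\cdots x_r\ne0$, make the change of coordinates $\xi_j=q_j+\varepsilon_jy_j$, which is invertible over $\mathbb Q$. Since $\varepsilon_j^3$ divides $\varepsilon_l$ for $l<j$, we have
$$Q_j\equiv\varepsilon_j^2m_jy_j^2\pmod{\varepsilon_j^3\Lambda}.$$
Hence $h/(x_1x_r)$ lies in $\Lambda$ and is congruent modulo 2 to
$$f=z^2+\Big(x_1+\frac{x_2}{x_1}+\dots+\frac{x_r}{x_{r-1}}+\frac1{x_r}\Big)+\sum_{j=1}^s\frac{m_j}{x_1x_r}\,y_j^2-z.$$

We check (A) and (B) for this $f$, with $p=2$. For each term $T$ other than $z$, record the indices of the $x$-variables that have odd exponent in $x_1x_rT$. With $2\le i\le r-2$, the term $z^2$ and the bracket give
$$\{1,r\},\quad\{r\},\quad\{2,r\},\quad\{1,i,i+1,r\},\quad\{1,r-1\},\quad\{1\},$$
and the rows of the table give
$$\emptyset,\quad\{1,i\},\quad\{i\},\quad\{r-1\},\quad\{1,2,r\}.$$
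These sets are pairwise distinct, which proves (A).

For (B), the terms in the bracket have product $1$, so $v(z)\le0$. Then $v(z^2)\ge v(z)$ gives $v(z)=0$. It follows that the terms in the bracket are units, so the $x_i$ are units, and then $v(y_j)\ge0$ for all $j$.

Homogenize $h$ to a form $H$ of degree $d\ge4$. Let $G$ be a form of degree $d$ over a discrete valuation ring $R\subset\mathbb C$ of residue characteristic 2. Then
$$g=\frac{h+2\,G(1,x,\xi,z)}{x_1x_r}$$
lies in $R\otimes\Lambda$ and reduces to $f$. So Proposition 6 applies whenever $\{H+2G=0\}$ is smooth. Choose $G$ and $R$ as in the proof of Theorem 1, with 2 in place of 3. ∎

## References

[BBPZ] C. Böhning, H.-C. Graf von Bothmer, A. Pirutka, Z. Zhang, *Stable irrationality of quartic hypersurfaces*, arXiv:2611.15702.

[CTP] J.-L. Colliot-Thélène, A. Pirutka, *Hypersurfaces quartiques de dimension 3 : non-rationalité stable*, Ann. Sci. Éc. Norm. Supér. 49 (2016), 371–397.

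[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GS] P. Gille, T. Szamuely, *Central Simple Algebras and Galois Cohomology*, Cambridge University Press, 2006.

[H] J. Hotchkiss, *The rationality problem for hypersurfaces of degree at least five*, arXiv:2610.10509.

[K] J. Kollár, *Nonrational hypersurfaces*, J. Amer. Math. Soc. 8 (1995), 241–249.

[LS] J. Lange, S. Schreieder, *On the rationality problem for low degree hypersurfaces*, Forum Math. Pi 13 (2025), e25.

[Me] A. Merkurjev, *Unramified elements in cycle modules*, J. London Math. Soc. 78 (2008), 51–64.

[Mo] S. W. Moe, *On stable rationality of polytopes*, arXiv:2311.01144.

[MVW] C. Mazza, V. Voevodsky, C. Weibel, *Lecture Notes on Motivic Cohomology*, Clay Math. Monographs 2, AMS, 2006.

[NO] J. Nicaise, J. C. Ottem, *Tropical degenerations and stable rationality*, Duke Math. J. 171 (2022), 3023–3075.

[O] J. C. Ottem, *Very general quartic sixfolds are not stably rational*, arXiv:2609.10231.

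[R] M. Rost, *Chow groups with coefficients*, Doc. Math. 1 (1996), 319–393.

[S1] S. Schreieder, *Stably irrational hypersurfaces of small slopes*, J. Amer. Math. Soc. 32 (2019), 1171–1199.

[S2] S. Schreieder, *Torsion orders of Fano hypersurfaces*, Algebra Number Theory 15 (2021), 241–270.

[T] B. Totaro, *Hypersurfaces that are not stably rational*, J. Amer. Math. Soc. 29 (2016), 883–891.

[V] C. Voisin, *Unirational threefolds with no universal codimension 2 cycle*, Invent. Math. 201 (2015), 207–237.
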